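# A short proof that high iterates of expanding Thurston maps are matings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer proved that every sufficiently high iterate of an expanding Thurston map is a mating of two polynomials, with Fatou components collapsed if there are periodic critical points. We give a short proof that assumes neither his invariant Peano curve theorem nor the existence of an invariant Jordan curve. The proof also gives slightly more: one polynomial can always be chosen without periodic critical points, and the gluing relation is then already closed.

## 1. Introduction

A *Thurston map* is an orientation-preserving branched covering $f:S^2\to S^2$ of degree at least $2$ whose postcritical set $P$ is finite. It is *expanding* if, for some (equivalently, every) Jordan curve $C\supset P$, the largest diameter of a component of $S^2\setminus f^{-m}(C)$ tends to $0$. A postcritically finite rational map whose Julia set is the whole sphere is expanding and has no periodic critical points [BM, Proposition 2.3].

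Let $Q$ be a monic postcritically finite polynomial of degree $d$ with filled Julia set $K$. The Riemann map $\Phi:\{|z|>1\}\to\mathbb C\setminus K$ tangent to the identity at $\infty$ satisfies $\Phi(z^d)=Q(\Phi(z))$. It extends continuously to the unit circle, and its boundary map $\sigma$ is onto $\partial K$.

Given two such polynomials $Q_+,Q_-$ of the same degree, let $\sim$ be the equivalence relation on $K_+\sqcup K_-$ generated by the following *elementary identifications*:

- $\sigma_+(z)\sim\sigma_-(\bar z)$ for $|z|=1$;
- $x\sim y$ if $x$ and $y$ lie in the closure of one bounded Fatou component.

The polynomials induce a self-map of $(K_+\sqcup K_-)/\!\sim$. If neither has a periodic critical point in $\mathbb C$, there are no bounded Fatou components, and this map is the *topological mating* of Douady and Hubbard.

**Theorem.** *Let $f$ be an expanding Thurston map. For every sufficiently large $n$ there are monic postcritically finite polynomials $Q_\pm$ of degree $\deg f^n$ with the following properties.*

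1. *The relation $\sim$ is closed, and the induced map on $(K_+\sqcup K_-)/\!\sim$ is topologically conjugate to $f^n$. Equivalent points are joined by a uniformly bounded number of elementary identifications.*
2. *$Q_-$ has no periodic critical point in $\mathbb C$, and $Q_+$ has one if and only if $f$ does. In particular, if $f$ has none, then $f^n$ is conjugate to the topological mating of $Q_+$ and $Q_-$.*
3. *Distinct bounded Fatou components of $Q_+$ have disjoint closures.*

### Previous results

Meyer [M2, Theorems 1.1–1.3] proved the mating statement in (2). For general $f$ he proved the conjugacy in (1) with $\sim$ replaced by the smallest closed equivalence relation containing it, together with the separation property (3) for both polynomials.

His proof occupies two long papers. The first [M1] starts from an invariant Jordan curve and constructs an invariant Peano curve. The second [M2] analyses the self-intersections of that curve through laminations, and matches them with polynomial laminations using Poirier's classification [Po].

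Kameyama [Ka], Meyer [M3] and Wilkerson [W] give unmating criteria that assume a suitable curve is given. The recent papers [CL, Lo, AHLZ] build on Meyer's construction. I know of no other complete proof of his theorem.

### What is new

The main contribution is the proof, which has four steps.

- Alter $f^n$ in small discs, and by an isotopy, to get a map $G$ preserving both hemispheres (§3). The required isotopy class comes from a shortest-path argument.
- Semiconjugate $G$ to $f^n$ by a limit of homeomorphisms (§4).
- Use this semiconjugacy to show that both halves of $G$ are unobstructed, hence equivalent to polynomials (§5).
- Identify the fibres by a compactness argument (§6).

No invariant Jordan curve for $f^n$, pseudo-isotopies, laminations or critical portraits are needed. Maps with and without periodic critical points are treated together. The invariant Peano curve becomes a corollary.

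When $f$ has periodic critical points, the statement is also stronger than Meyer's. The closedness of $\sim$, the uniform bound in (1), and the assertion about $Q_-$ appear to be new. They come from a particular choice in the construction. For arbitrary choices Meyer expected closedness to fail [M2, end of §8], and Loukidou [Lo] found infinite chains of identifications. The further results of [M2] on critical portraits, measures and tilings are not treated here.

Several ideas are borrowed. Joining white tiles along a spanning tree is Meyer's idea [M1], as is taking limits of edge chains of bounded length [M2, §4.3]. Obtaining a semiconjugacy by repeated lifting is the Rees–Shishikura method [Sh]. Our surgery is roughly the reverse of the passage from a formal to a degenerate mating [Ta]. The use of disc preimages to study obstructions of topological polynomials goes back to Berstein and Levy; see [BFH].

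## 2. Standard tools

We often write composition as juxtaposition. A *$g$-lift* of a path $\beta$ is any path $\tilde\beta$ with $g\tilde\beta=\beta$.

Identify $S^2$ with $\widehat{\mathbb C}$ by an orientation-preserving homeomorphism so that $P$ lies on the unit circle $C$. Let $X^+$ be the closed unit disc and $X^-$ the closure of its complement. Put $k=\#P$. We use four standard results.

**(A) Tiles** [BM, Chapters 5, 6, 8]. We have $k\ge3$, and every iterate of $f$ is expanding with postcritical set $P$. The graph $f^{-m}(C)$, with vertex set $f^{-m}(P)$, defines a cell decomposition of $S^2$ into *$m$-vertices*, *$m$-edges* and *$m$-tiles*. The map $f^m$ sends each cell homeomorphically onto a cell of level $0$. A tile is *white* if it maps to $X^+$ and *black* otherwise.

The *$m$-flower* of an $m$-vertex $v$ is the union of the open cells whose closures contain $v$. The $m$-flowers form an open cover of $S^2$. They are the components of the $f^m$-preimages of the $0$-flowers. There are a metric inducing the topology of $S^2$ and a number $\Lambda>1$ such that $m$-tiles, and hence $m$-flowers, have diameter $O(\Lambda^{-m})$. We use this metric on the sphere of $f$.

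**(B) Isotopy lifting** (see [BM, Chapter 11]). Let $g_1,g_2$ be branched coverings of the sphere. Let $Z$ be a finite set containing the critical values of $g_1$, with $g_1(Z)\subset Z$. An isotopy $(\psi_t)_{0\le t\le1}$ rel $Z$ with $g_2\psi_1=\psi_0g_1$ extends, by repeated lifting, to an isotopy $(\psi_t)_{t\ge0}$ with
$$g_2\psi_{t+1}=\psi_tg_1,\qquad \psi_t=\psi_m\ \text{ on } g_1^{-m}(Z)\ \text{ for } t\ge m .$$

**(C) Thurston's theorem with marked points** [DH2, BCT]. Let $g$ be a Thurston map with $g^{-1}(\infty)=\{\infty\}$, and let $Z$ be a finite forward invariant set containing its critical values. A *multicurve* is a family of disjoint, pairwise non-homotopic Jordan curves in $\widehat{\mathbb C}\setminus Z$, each having at least two points of $Z$ on each side. Its matrix has entries
$$M_{c,c'}=\sum_{\tilde c}\frac1{\deg(g:\tilde c\to c)},$$
where $\tilde c$ runs over the components of $g^{-1}(c)$ homotopic to $c'$ in $\widehat{\mathbb C}\setminus Z$.

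Suppose every such matrix has spectral radius less than $1$. Then there are a monic polynomial $Q$ and an isotopy $(\phi_t)_{0\le t\le 1}$ rel $Z$ of orientation-preserving homeomorphisms fixing $\infty$, with $Q\phi_1=\phi_0g$. (The exceptional orbifold $(2,2,2,2)$ cannot occur, since $\infty$ is a fixed critical point.)

**(D) Postcritically finite polynomials** [DH1; Mi, §19]. Every bounded Fatou component of such a polynomial $Q$ is a Jordan domain, and eventually maps onto one containing a periodic critical point. For each $\varepsilon>0$, only finitely many have diameter greater than $\varepsilon$. If a path in $\mathbb C$ avoids the postcritical points that lie in the Fatou set, then the largest diameter of its $Q^m$-lifts tends to $0$. The last fact is the usual consequence of expansion in the orbifold metric.

We also use the Schoenflies theorem, the Alexander trick, and the following observation.

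> $(*)$ If $g:D'\to D$ is a branched covering of closed discs and an arc $\beta\subset\operatorname{int}D$ contains the critical values, then $g^{-1}(\beta)$ is connected.

Indeed, over the annulus $D\setminus\beta$ the map is a covering, and this covering is connected because $\partial D'$ is. So $g^{-1}(\beta)$ is a nested intersection of closed discs.

All our convergence estimates for $f$ come from one lemma.

**Lemma 1.** *For every equicontinuous family of paths $[0,1]\to S^2$ there is $N$ such that, for all $m$, each $f^m$-lift of a member is covered by $N$ $m$-flowers. In particular, these lifts have diameter $O(\Lambda^{-m})$, uniformly.*

*Proof.* By the Lebesgue number lemma, we can divide $[0,1]$ into $N$ intervals so that each member maps each interval into a $0$-flower. A lift maps each interval into a component of the preimage of that flower, which is an $m$-flower. ∎

## 3. A model preserving both hemispheres

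Let $Y=\bigcup_{p\in P}[0,p]$. Fix a small $r>0$, and for $p\in P$ put
$$U_p=\{|z-p|\le 2r\},\qquad p^\pm=(1\mp r)p\in X^\pm,\qquad I_p=[p^+,p^-].$$
Here $r$ is so small that the discs $U_p$ are disjoint and $U_p\cap Y\subset(0,p]$. Put $U=\bigcup U_p$ and $P^\pm=\{p^\pm:p\in P\}$.

The graph $\Gamma=f^{-n}(Y)$ consists of one star in each white $n$-tile, joining a centre to the $k$ vertices of the tile.

**Lemma 2.** *For all sufficiently large $n$ there are trees $T\subset\widehat T\subset\Gamma$ such that:*

- (a) *$\widehat T$ is a spanning tree of $\Gamma$ containing every edge incident to $P$;*
- (b) *each $p\in P$ is a leaf of $T$;*
- (c) *some homeomorphism $\eta$, isotopic to the identity rel $P$, satisfies $\eta(T)\subset X^+$ and $\eta(T)\cap C=P$.*

*Proof.* Let $S$ be a continuum. The edges of the $n$-tiles meeting $S$ form a connected graph. Each of these edges lies on one white tile; let $\Gamma(S)$ be the union of the stars of these white tiles. The two ends of an $n$-edge are joined in the star of its white tile, so $\Gamma(S)$ is connected. In particular, $\Gamma=\Gamma(S^2)$ is connected. Also, $\Gamma(S)$ lies within distance $O(\Lambda^{-n})$ of $S$, and it meets $\Gamma(S')$ whenever $S$ meets $S'$.

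Let $Y_0=\bigcup_p[0,p^+]$. For all large $n$ the following hold:

- $\Gamma(Y_0)$ lies in $\operatorname{int}X^+$ and is disjoint from all $n$-tiles meeting $P$;
- $\Gamma_p:=\Gamma([p^+,p])$ lies in $\operatorname{int}U_p$ for each $p\in P$.

Note that $\Gamma_p$ meets $\Gamma(Y_0)$ and contains all edges of $\Gamma$ at $p$.

Choose a spanning tree $T_0$ of $\Gamma(Y_0)$, and a shortest edge path $\alpha_p$ in $\Gamma_p$ from $T_0$ to $p$. Then $T=T_0\cup\bigcup_p\alpha_p$ is a tree satisfying (b). Being shortest, $\alpha_p$ contains only one neighbour of $p$, so the other neighbours lie outside $T$. Adding the remaining edges at the points of $P$ therefore gives a tree. Extend it to a spanning tree $\widehat T$.

For (c), let $p'$ be the first point of $\alpha_p$ on $C$. A homeomorphism supported in $U_p$ shortens the branch $\alpha_p$ of $T$ so that it ends at $p'$. A second one, supported in $U_p$ and preserving $X^+$, slides $p'$ along $C$ back to $p$. Their composition fixes $p$ and $\partial U_p$, so it is isotopic to the identity rel $P$ by the Alexander trick. Doing this for every $p$ gives $\eta$. ∎

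**Fix any such $n$, and put $F=f^n$ and $d=\deg F$.** From now on, cells, flowers, $\Lambda$ and Lemma 1 refer to $F$.

For an $m$-vertex $v$, let $U^m_v$ be the component of $F^{-m}(U)$ containing $v$. These are all the components of $F^{-m}(U)$. Each is a closed disc in the $m$-flower of $v$, on which $F^m$ is branched only at $v$.

**Lemma 3.** *There is a closed disc $\Omega\subset S^2$ such that:*

- (a) *$\Omega$ agrees with $F^{-1}(X^+)$ outside a compact subset of $\operatorname{int}F^{-1}(U)$;*
- (b) *$\Omega\cap U^1_p$ is connected for each $p\in P$;*
- (c) *some homeomorphism isotopic to the identity rel $P$ maps $X^+$ onto $\Omega$.*

*Proof.* Identify each $U_v^1$ with $\{|w|\le1\}$ so that the $1$-tiles at $v$ become sectors and the edges of $\Gamma$ bisect the white sectors. The *hub* at $v$ is the disc $\{|w|\le1/3\}$, with one open black sector deleted if $v\in P$.

Truncate each white $1$-tile at each of its vertices $v$ as follows. Remove its part in $\{|w|<1/3\}$ if the edge from its centre to $v$ belongs to $\widehat T$. Otherwise remove its part in $\{|w|<2/3\}$.

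Let $\Omega$ be the union of the hubs and the truncated white tiles. These are closed discs glued along disjoint boundary arcs in the pattern of the tree $\widehat T$, so $\Omega$ is a closed disc. Property (a) is clear, and (b) follows from Lemma 2(a).

Both $\Omega$ and $\eta^{-1}(X^+)$ are closed discs that contain $T$ and whose boundaries meet $T$ exactly in $P$. Cut the sphere open along $T$. The result is a closed disc on whose boundary each $p\in P$, being a leaf, appears once. Each of the two boundary curves becomes a simple $k$-gon inscribed at these points, so its sides join consecutive points.

By Schoenflies and Alexander, an isotopy of the cut-open disc rel its boundary carries one polygon to the other. Regluing gives an isotopy rel $T$ carrying $\eta^{-1}(X^+)$ to $\Omega$, since each is the side of its boundary that contains $T\setminus P$. This proves (c). ∎

**Proposition 4.** *There are a homeomorphism $\theta$ isotopic to the identity rel $P$ and an orientation-preserving branched covering $G$ of degree $d$ such that, with $E=F\theta$:*

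- (G1) *$E(U_p)\subset U_{F(p)}$ for $p\in P$. For every $x$, the points $G(x)$ and $E(x)$ are equal or lie in the same component of $U$.*
- (G2) *$G^{-1}(X^\pm)=X^\pm$, and the critical values of $G$ lie in $P^+\cup P^-$.*
- (G3) *$G$ maps $I_p$ homeomorphically onto $I_{F(p)}$. Thus $G(p)=F(p)$ and $G(p^\pm)=F(p)^\pm$.*
- (G4) *$\deg_G(p^+)=\deg_F(p)$ and $\deg_G(p^-)=1$ for $p\in P$.*

*Proof.* We first modify $F$ in the interior of each $U^1_v$ to get a map $H$. Put $q=F(v)$ and $j=\deg_F(v)$, and orient $\partial\Omega$ and $C$ as the boundaries of $\Omega$ and $X^+$.

By Lemma 3(a), $\partial\Omega$ meets $U^1_v$ in $j$ disjoint cross-cuts, and $F$ sends their initial and terminal points to those of the arc $C\cap U_q$. Let $H=F$ on $\partial U_v^1$, and let $H$ map each cross-cut homeomorphically onto this arc. If $v\in P$, then $v$ lies on a cross-cut, and we require $H(v)=q$.

The cross-cuts divide $U_v^1$ into $j+1$ closed discs. The boundary of each piece now covers $\partial(U_q\cap X^\pm)$, preserving orientation; the sign is $+$ for the pieces in $\Omega$. Extend $H$ over each piece by coning, sending the cone point to $q^\pm$.

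The result is a branched covering of degree $d$ with critical values in $P^+\cup P^-$. It satisfies $H^{-1}(X^+)=\Omega$ and $H^{-1}(C)=\partial\Omega$.

For $v=p\in P$, only one piece lies in $\Omega$, by Lemma 3(b). It has degree $j$, and the other $j$ pieces have degree $1$. Let $J_p\subset\operatorname{int}U^1_p$ be the $H$-lift of $I_{F(p)}$ through $p$. It joins the cone points of the two pieces containing $p$.

Take $\theta$ from Lemma 3(c). We may precompose it with any homeomorphism that fixes $P$ pointwise and preserves $X^+$, since such a map preserves each $0$-edge and is therefore isotopic to the identity rel $P$. The arcs $\theta^{-1}(J_p)$ are disjoint, and each meets $C$ only at $p$, where it crosses. So by Schoenflies we can arrange that $\theta(I_p)=J_p$. Squeezing $U_p$ towards $I_p$, we can also arrange that $\theta(U_p)\subset U^1_p$. Then $G=H\theta$ satisfies (G1)–(G4). ∎

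## 4. The semiconjugacy

By (G2), $G:C\to C$ is an orientation-preserving covering of degree $d$. The set $A_m=G^{-m}(P)$ divides $C$ into *$m$-arcs*, which are the $G^m$-lifts of the $0$-edges.

For $a\in A_m$, let $I_a$ be the $G^m$-lift of $I_{G^m(a)}$ through $a$, and let $a^\pm\in X^\pm$ be its ends. By (G3), $A_m\subset A_{m+1}$, and $I_a$ does not depend on $m$.

**Proposition 5.** *There is a continuous map $h:S^2\to S^2$ with $hG=Fh$, $h(U_p)=\{p\}$ and $h(C)=S^2$, such that for every $m$:*

- (a) *The two ends of any $m$-edge are the $h$-images of the ends of some $m$-arc.*
- (b) *If $a,b\in A_m$ and $h(a)=h(b)$, then there is a sequence $a=a_0,\dots,a_l=b$ in $A_m$ with $l\le2d$ such that, for each $i<l$, either $a_i^+=a_{i+1}^+$ or $a_i^-=a_{i+1}^-$.*

*Proof.* Take an isotopy rel $P$ from $\theta_0=\mathrm{id}$ to $\theta_1=\theta$, and extend it by (B) so that $F\theta_{t+1}=\theta_tE$. For $0\le t\le1$, the path $t\mapsto\theta_{m+t}(x)$ is an $F^m$-lift of $t\mapsto\theta_t(E^mx)$. The latter paths form an equicontinuous family. By Lemma 1, $\theta_m$ converges uniformly to a map $h$ with $hE=Fh$.

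Since $E^m=F^m\theta_m$, the components of $E^{-m}(U)$ are the discs
$$D^m_v=\theta_m^{-1}(U^m_v).$$
We have $D^m_v\subset D^{m+1}_v$, because $E(U)\subset U$ and both discs contain the point $\theta_m^{-1}(v)=\theta_{m+1}^{-1}(v)$. Hence $\theta_j(D^m_v)\subset U^j_v$ for all $j\ge m$. Letting $j\to\infty$ gives
$$h(D^m_v)=\{v\}.$$
In particular $h(U_p)=\{p\}$, so (G1) gives $hG=hE=Fh$.

By (G1) and induction, $G^m(x)$ and $E^m(x)$ are always equal or in the same component of $U$. So the discs $D^m_v$ are also the components of $G^{-m}(U)$, and $G^m=E^m$ outside their interiors. Consequently $G^m:D^m_v\to U_{F^m(v)}$ is a branched covering of degree $\deg_{F^m}(v)$.

(a) An $m$-edge $e$ from $v$ to $w$ consists of a piece in $U^m_v$, a middle piece outside $F^{-m}(U)$, and a piece in $U^m_w$. On the $\theta_m$-preimage of the middle piece, $G^m=F^m\theta_m$. So this preimage extends to a $G^m$-lift of the $0$-edge $F^m(e)$, with ends in $D^m_v$ and $D^m_w$. This proves (a). It follows that the compact set $h(C)$ contains all vertices of all levels, so $h(C)=S^2$.

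(b) Put $v=h(a)=h(b)$ and $q=F^m(v)$. Then $a,b\in D^m_v$. By $(*)$, the $G^m$-preimage of $I_q$ in $D^m_v$ is connected. It is a bipartite graph with edges $I_c$ for $c\in A_m\cap D^m_v$. It therefore suffices to show that at most $d$ of its vertices lie over $q^+$.

Let $j\ge0$ be least with $p:=F^j(v)\in P$. Since critical values lie in $P$, only the last of the points $v,\dots,F^{j-1}(v)$ can be critical. So $G^j:D^m_v\to D^{m-j}_p$ has degree $\deg_{F^j}(v)\le d$.

By (G3) and (G4), the local degree of $G^{m-j}$ at $p^+$ is $\deg_{F^{m-j}}(p)$, which is its full degree on $D^{m-j}_p$. Thus $p^+$ is the only preimage of $q^+$ in that disc. Hence $q^+$ has at most $d$ preimages in $D^m_v$. ∎

We also need an angle coordinate on $C$. Identify $C$ with $\mathbb R/\mathbb Z$ and lift $G|_C$ to $\tilde G:\mathbb R\to\mathbb R$. Since $\tilde G(x)-dx$ is bounded, $d^{-m}\tilde G^m$ converges uniformly. The limit descends to a continuous monotone map $\rho:C\to C$ of degree one with
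$$\rho(G(z))=\rho(z)^d .$$
By monotonicity and this equation, **the $\rho$-image of an $m$-arc has length at most $2\pi d^{-m}$.**

## 5. The two polynomials

**Proposition 6.** *There are monic postcritically finite polynomials $Q_\pm$ of degree $d$ and continuous maps $u_\pm:K_\pm\to S^2$ with the following properties. For $z\in C$, write $\pi_+(z)=\sigma_+(\rho(z))$ and $\pi_-(z)=\sigma_-(\overline{\rho(z)})$.*

- (a) *$u_\pm Q_\pm=Fu_\pm$ and $u_\pm\pi_\pm=h|_C$. The map $u_\pm$ is constant on each bounded Fatou component.*
- (b) *If $a,b\in A_m$ and $a^\pm=b^\pm$, then $\pi_\pm(a)$ and $\pi_\pm(b)$ are equal or lie in the closure of one bounded Fatou component.*
- (c) *$u_\pm$ is injective on the postcritical points in $K_\pm$. The polynomial $Q_-$ has no periodic critical point in $\mathbb C$, and $Q_+$ has one if and only if $f$ does.*

*Proof.* We treat the sign $+$ and drop it from $Q,K,\sigma,u,\pi$. For the sign $-$, put $\iota(z)=1/z$ and apply the same argument to $\iota G\iota$, $h\iota$ and $\iota\rho\iota$, with marked points $\iota(p^-)$. The two cases differ only where (G4) is used, in Step 5.

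Define $g=G$ and $\hat h=h$ on $X^+$, and extend them by
$$g(sz)=sG(z),\qquad \hat h(sz)=h(z)\qquad(z\in C,\ s\ge1),$$
with $g(\infty)=\infty$. Then $g$ is a branched covering of degree $d$ with $g^{-1}(\infty)=\{\infty\}$. The set $Z=P^+\cup\{\infty\}$ is forward invariant and contains its critical values. On $\mathbb C$ we have $\hat hg=F\hat h$, and $\hat h(p^+)=p$.

**Step 1: there is no obstruction.** Let $M$ be the matrix of a multicurve, and let $c$ be one of its curves, bounding a closed disc $\Delta\subset\mathbb C$. Choose an arc $\beta\subset\operatorname{int}\Delta$ through all points of $\Delta\cap P^+$, with ends in $P^+$. These points divide $\beta$ into fewer than $k$ subarcs.

Every component of $g^{-m}(\widehat{\mathbb C}\setminus\Delta)$ contains $\infty$, so there is only one. Hence the components of $g^{-m}(\Delta)$ are disjoint closed discs. Suppose one of them, $\Delta'$, has boundary homotopic to a curve of the multicurve. Then it contains two distinct points $p^+,q^+$. In particular there are at most $k/2$ such discs.

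Let $\delta$ be the degree of $g^m$ on $\Delta'$. By $(*)$, the set $\Delta'\cap g^{-m}(\beta)$ is connected. It contains $p^+$ and $q^+$, and it is a union of fewer than $k\delta$ lifts of our subarcs. The map $\hat h$ sends these lifts to $F^m$-lifts of finitely many fixed paths. Lemma 1 gives
$$\operatorname{dist}(p,q)=O(\delta\Lambda^{-m}),\qquad\text{so}\qquad 1/\delta=O(\Lambda^{-m}).$$

Because homotopies of curves lift, each entry of $M^m$ is at most the corresponding entry of the matrix for $g^m$. We have just shown that the latter is $O(\Lambda^{-m})$. So $M$ has spectral radius less than $1$.

By (C) and (B), there are a monic postcritically finite polynomial $Q$ and an isotopy $(\phi_t)_{t\ge0}$ fixing $\infty$, with
$$Q\phi_{t+1}=\phi_tg,\qquad \phi_t=\phi_m\ \text{ on } g^{-m}(Z)\ \text{ for } t\ge m. \tag{1}$$

**Step 2: matching angles.** Choose $R>1$ so that $\phi_t(\{|z|\ge R\})$ misses $K$ for $0\le t\le1$. By (1), this holds for all $t\ge0$. The loops $z\mapsto\Phi^{-1}\phi_t(Rz)$, $z\in C$, wind once around $0$, as does $\rho$. So
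$$\Phi^{-1}\phi_t(Rz)=\rho(z)e^{\lambda_t(z)}$$
with $\lambda$ continuous on $[0,\infty)\times C$.

Equation (1) gives $d\lambda_{t+1}(z)=\lambda_t(G(z))+2\pi ij$ for a constant integer $j$. With $\kappa=2\pi ij/(d-1)$, this reads
$$\lambda_{t+1}-\kappa=(\lambda_t\circ G-\kappa)/d .$$
Hence $\lambda_t\to\kappa$ uniformly. Thus $\phi_t(Rz)\to\sigma(\omega\rho(z))$, where $\omega=e^\kappa$ satisfies $\omega^{d-1}=1$.

Replace $Q$ by the monic polynomial $\omega^{-1}Q(\omega z)$, and $\phi_t$ by $\omega^{-1}\phi_t$. This replaces $\sigma$ by $\omega^{-1}\sigma(\omega z)$, so now
$$\phi_t(Rz)\to\pi(z)\quad\text{uniformly on } C \text{ as } t\to\infty. \tag{2}$$

**Step 3: proof of (a).** Put $u_t=\hat h\phi_t^{-1}:\mathbb C\to S^2$. Then $Fu_{t+1}=u_tQ$. For $x\in K$ and $0\le t\le1$, the path $t\mapsto u_{m+t}(x)$ is an $F^m$-lift of $t\mapsto u_t(Q^mx)$. Since $K$ is compact and invariant, Lemma 1 applies. So $u_m$ converges uniformly on $K$ to a map $u$ with $Fu=uQ$.

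For $z\in C$, let $\ell_z(t)=\phi_t(Rz)$ and $\ell_z(\infty)=\pi(z)$. By (2), this is jointly continuous on the compact space $C\times[0,\infty]$. The path
$$t\mapsto u_m(\ell_z(m+t)),\qquad 0\le t\le\infty,$$
is an $F^m$-lift of $u_0\ell_{G^m(z)}$, and it runs from $h(z)$ to $u_m(\pi(z))$. By Lemma 1 its diameter tends to $0$. Hence $u\pi=h$ on $C$.

If $\beta$ is a path in a bounded Fatou component, then the paths $uQ^m\beta$ form an equicontinuous family. For every $m$, the path $u\beta$ is an $F^m$-lift of $uQ^m\beta$. By Lemma 1 it is constant.

**Step 4: proof of (b).** For $a\in A_m$, put $z_a=\phi_m(a^+)$. By (1), this point is independent of $m$. It has a finite orbit, so it lies in $K$. The postcritical points of $Q$ in $\mathbb C$ are among the points $z_p$, $p\in P$. Since $z_a$ depends only on $a^+$, it suffices to prove the following:

> $\pi(a)=z_a$ if $z_a$ is in the Julia set. Otherwise $\pi(a)$ lies in the closure of the Fatou component of $z_a$.

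Let $L_a$ be the arc running from $a^+$ along $I_a$ to $a$, and then radially to $Ra$. For all large $m$, the arc $\phi_m(L_a)$ is a $Q^m$-lift of one of the $k$ arcs $\phi_0(L_p)$. It runs from $z_a$ to $\phi_m(Ra)$, which tends to $\pi(a)$ by (2). The arc $\phi_0(L_p)$ contains no postcritical point except possibly its initial point $z_p$.

If $z_a$ is in the Julia set, then so is $z_p=Q^m(z_a)$. By (D) the lifts shrink, so $\pi(a)=z_a$.

Otherwise, split each relevant arc $\phi_0(L_p)$ into a fixed initial subarc in the Fatou set and a remainder. The lift of the initial subarc stays in the Fatou component of $z_a$. The lift of the remainder shrinks, by (D). So $\pi(a)$ lies in the closure of that component.

**Step 5: proof of (c).** We have
$$u(z_p)=p,\qquad Q(z_p)=z_{F(p)},\qquad \deg_Q(z_p)=\deg_G(p^+),$$
with $p^-$ in place of $p^+$ for $Q_-$. The first equation gives injectivity. A periodic critical point is postcritical, so (G4) gives the remaining claims with $F$ in place of $f$. Finally, $F$ has a periodic critical point if and only if $f$ does. ∎

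## 6. Proof of the Theorem

Let $u:K_+\sqcup K_-\to S^2$ equal $u_\pm$ on $K_\pm$. By Proposition 6(a), it semiconjugates the polynomials to $F$. It is onto because $h(C)=S^2$. Since $\rho$ is onto, Proposition 6(a) also shows that $u$ is constant on $\sim$-classes. We prove that each fibre of $u$ is a single class.

Call $x,y\in C$ *linked* if, for at least one sign, $\pi_\pm(x)$ and $\pi_\pm(y)$ are equal or lie in the closure of one bounded Fatou component. This is a closed relation on $C$, because by (D) only finitely many Fatou components have diameter above any given positive bound.

If $x$ and $y$ are linked, at most three elementary identifications join $\pi_+(x)$ to $\pi_+(y)$. At most two join any point of $K_+\sqcup K_-$ to some $\pi_+(x)$. So it suffices to prove the following.

**Claim.** *There is $s$ such that any $x,y\in C$ with $h(x)=h(y)$ are joined by a sequence $x=x_0,\dots,x_s=y$ in which consecutive points are linked.*

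*Proof.* Fix $m$. Choose $m$-arcs containing $x$ and $y$, and let $a$ and $b$ be endpoints of these two arcs, respectively. The $h$-image of an $m$-arc is an $F^m$-lift of the $h$-image of a $0$-edge. Our two images meet at $h(x)$. By Lemma 1, their connected union is covered by $2N$ $m$-flowers, where $N$ is independent of $x$, $y$ and $m$.

An $m$-flower contains no $m$-vertex except its centre. If two flowers meet, their centres lie on a common tile, which has $k$ edges. Hence the $m$-vertices $h(a)$ and $h(b)$ are joined by a path of at most $2Nk$ $m$-edges.

Replace each edge of this path by an $m$-arc, using Proposition 5(a). At each vertex of the path, Propositions 5(b) and 6(b) join the two relevant points of $A_m$ by at most $2d$ links. Repeating points if necessary, we obtain a sequence
$$x=x^m_0,\ x^m_1,\ \dots,\ x^m_s=y,$$
with $s$ depending only on $N$, $k$ and $d$. Consecutive points are either linked or lie on a common $m$-arc.

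Pass to a subsequence of $m\to\infty$ along which every $x^m_i$ converges, say to $x_i$, and each step has a fixed one of these two types. Steps of the first type remain linked in the limit. For a step of the second type,
$$|\rho(x^m_i)-\rho(x^m_{i+1})|\le2\pi d^{-m}.$$
So $\rho(x_i)=\rho(x_{i+1})$, and the limit points are again linked. ∎

Thus the $\sim$-classes are exactly the fibres of $u$, with the asserted uniform bound. In particular $\sim$ is closed. The map $u$ induces a continuous bijection from the compact space $(K_+\sqcup K_-)/\!\sim$ to $S^2$. This is a homeomorphism conjugating the induced map to $F=f^n$. Part (1) is proved, and part (2) follows from Proposition 6(c).

For part (3), suppose that distinct bounded Fatou components $W,W'$ of $Q=Q_+$ share a boundary point $z$. By Proposition 6(a) and (c), $u_+$ is constant on the closure of each bounded Fatou component and injective on postcritical points.

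It follows that $z$ is not critical. Otherwise, for large $m$, the component $Q^m(W)$ would contain one postcritical point and have another on its boundary.

Next, $Q(W)\ne Q(W')$. Indeed, $Q(W)$ is a Jordan domain, so $z$ has a neighbourhood $O$ on which $Q$ is injective and for which $Q(O)\cap Q(W)$ is connected. Then $O\cap Q^{-1}(Q(W))$ is a connected subset of the Fatou set. It meets $W$, so it cannot meet $W'$.

Repeating this argument, $Q^m(W)$ and $Q^m(W')$ are distinct and have intersecting closures for every $m$. For large $m$ both contain postcritical points. These two points have the same image under $u_+$, a contradiction. This completes the proof of the Theorem. ∎

**Corollary** (Meyer's invariant Peano curve [M1]). *For every sufficiently large $n$ there is a continuous surjection $\gamma:S^1\to S^2$ with $f^n(\gamma(z))=\gamma(z^d)$, where $d=\deg f^n$.*

*Proof.* Take $\gamma=u_+\sigma_+$. It is onto because $\gamma\rho=h|_C$. ∎
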